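\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{lem1}{Lemma 1}
\newtheorem*{lem2}{Lemma 2}
\newtheorem*{cor1}{Corollary}
\theoremstyle{remark}
\newtheorem*{conj1}{Conjecture}
\newtheorem*{rem1}{Remark 1}
\newtheorem*{rem2}{Remark 2}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Zeros of the Alexander polynomial of a two-bridge knot]
{Short proofs of the bounds on zeros of the Alexander polynomial of a two-bridge knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubich and Murasugi showed that the Alexander polynomial of a two-bridge knot
has all its zeros in the strip $-3<\Re(t)<6$. We deduce this in a few lines from
the triangle inequality. We also give a short proof of Ishikawa's theorem that
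$-3$ can be replaced by $-1$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The bounds considered here grew out of the following problem.

\begin{conj1}[Hoste, 2002]
The Alexander polynomial of an alternating knot does not vanish in the
half-plane $\Re(t)\le -1$.
\end{conj1}

It is false in general \cite{HIS,I2}. For two-bridge knots, the following is
known about a zero $\alpha$ of the Alexander polynomial.
\medskip

\noindent
1) Lyubich and Murasugi \cite{LM} proved $-3<\Re(\alpha)<6$ by applying
Lyapunov's stability criterion to a companion matrix. They obtained
$\Re(\alpha)>-1$ for several families.
\medskip

\noindent
2) Koseleff and Pecker \cite[Theorem 6.4]{KP} and Stoimenow \cite{S} proved
$|\alpha^{1/2}-\alpha^{-1/2}|<2$. The argument of \cite{KP} is the shortest
earlier proof of 1) known to us. It passes to the Conway polynomial, a
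tridiagonal determinant in $z=t^{1/2}-t^{-1/2}$, and confines its zeros to the
disc $|z|<2$. It then examines the curve bounding the corresponding region of
the $t$-plane, which gives $-\frac32<\Re(\alpha)<3+2\sqrt2$.
\medskip

\noindent
3) Ishikawa \cite{I1} proved $\Re(\alpha)>-1$ for all two-bridge knots.
\medskip

Our proof of 1) is the observation that, outside the strip, each band added to
the Seifert surface at least doubles the absolute value of the Alexander
polynomial. As in 2), the underlying reason is diagonal dominance, and the
induction is of the kind used in the \'Sleszy\'nski--Pringsheim theorem on
continued fractions (see \cite{LW}). The simplification comes from staying in
the variable $t$ and asking for the fixed growth factor $2$. The required
inequality is then linear in $|t|$ and $|t-1|$, and is immediate on both
half-planes. No change of variable, eigenvalue estimate or analysis of a curve
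is needed.

As in \cite{LM}, the term two-bridge knot includes two-component two-bridge
links, and $\Delta_K(t)=\det(tU-U^T)$ for the Seifert matrix $U$ described in
section~2. We prove two theorems.

\begin{thm1}
Every zero $\alpha$ of the Alexander polynomial of a two-bridge knot satisfies
$-3<\Re(\alpha)<6$.
\end{thm1}

\begin{thm2}
Every zero $\alpha$ of the Alexander polynomial of a two-bridge knot satisfies
$\Re(\alpha)>-1$.
\end{thm2}

Theorem 1 is the main theorem of \cite{LM}, and its proof in section~3 uses
nothing from section~4. Theorem 2 is Ishikawa's result, and it contains the
lower bounds of \cite[Theorems 3 and 4]{LM}. We prove it by the classical method
of value regions for continued fractions \cite{LW}, reducing it to the fact that
a half-plane is disjoint from its higher iterates under a single M\"obius map.
We have not compared this argument with the text of \cite{I1}, and claim no
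priority for its individual steps.

\section{Two-bridge knots}

We recall the standard description (see \cite[Chapter 12]{BZ} or
\cite[Section 4]{HM}). A two-bridge knot $K=K(r)$ is given by an even continued
fraction $r=[2a_1,\ldots,2a_m]$, where the $a_k$ are nonzero integers. It bounds
a chain of $m$ plumbed bands, the $k$-th of which has $a_k$ full twists. In the
basis formed by the cores of the bands, the Seifert matrix $U=(u_{jk})$ is
tridiagonal with $u_{kk}=a_k$. Of the two entries $u_{k-1,k}$ and $u_{k,k-1}$,
one is $0$ and the other is $\pm1$.

Thus $tU-U^T$ is tridiagonal with diagonal entries $a_k(t-1)$, and its entries in
positions $(k-1,k)$ and $(k,k-1)$ have product $-t$. Let $D_k=D_k(t)$ be its
leading principal minor of order $k$, so that $D_m=\Delta_K(t)$. Expansion along
the last row gives the familiar continuant recurrence (compare \cite{KP})
\begin{equation}\label{rec}
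D_k=a_k(t-1)D_{k-1}+tD_{k-2},\qquad D_0=1,\quad D_{-1}=0.
\end{equation}

\section{Theorem 1: Doubling outside the strip}

\begin{thm1}
If $\Re(t)\le-3$ or $\Re(t)\ge6$, then $|\Delta_K(t)|\ge2^m$. Hence every zero
$\alpha$ of $\Delta_K$ satisfies $-3<\Re(\alpha)<6$.
\end{thm1}

\begin{proof}
If $\Re(t)\le-3$, then $|t-1|\ge4$ and $|t-1|\ge|t|$. If $\Re(t)\ge6$, then
$|t-1|\ge|t|-1$ and $|t|\ge6$. In both cases
\[
|t-1|\ge 2+\tfrac12|t|.
\]
We have $|D_0|\ge2|D_{-1}|$. If $|D_{k-1}|\ge2|D_{k-2}|$, then \eqref{rec} and
$|a_k|\ge1$ give
\[
|D_k|\ge\bigl(|t-1|-\tfrac12|t|\bigr)\,|D_{k-1}|\ge2|D_{k-1}|.
\]
By induction, $|D_m|\ge2^m$.
\end{proof}

\begin{rem1}
Sharper constants come from the same induction, with $2$ replaced by any
$\lambda>0$. If $|a_k|\ge c\ge1$ for all $k$, it shows that
\begin{equation}\label{general}
c\,|t-1|\ge\lambda+|t|/\lambda\quad\Longrightarrow\quad|\Delta_K(t)|\ge\lambda^m.
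\end{equation}
Since $\Delta_K(0)=\pm a_1\cdots a_m\neq0$, we may take $\lambda=|\alpha|^{1/2}$
at a zero $\alpha$. This gives
\[
c\,\bigl|\,|\alpha|-1\bigr|\le c\,|\alpha-1|<2|\alpha|^{1/2}.
\]
For $c=1$ the right-hand inequality is that of \cite{KP,S}. Solving for
$|\alpha|^{1/2}$, we obtain
\begin{equation}\label{annulus}
\Bigl(\frac{\sqrt{1+c^2}-1}{c}\Bigr)^2<|\alpha|<\Bigl(\frac{\sqrt{1+c^2}+1}{c}\Bigr)^2 .
\end{equation}
These are the constants found in \cite[Theorem 5]{LM} for $r=[2c,-2c,\ldots]$.
The upper bound equals $3+2\sqrt2$ for $c=1$. For $c=2$ it is less than $3$,
which gives the upper bound in \cite[Theorem 3]{LM}.
\end{rem1}

\section{Theorem 2: The lower bound $-1$}

Taking $c=\lambda=1$ in \eqref{general} shows that $\Delta_K(-1)\ne0$. For the
rest of this section, fix $t\ne-1$ with $\Re(t)\le-1$, and write
\[
q=-t=s^2,\qquad s=e^{\rho+i\theta},\qquad \rho>0,\quad|\theta|<\pi/4.
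\]
The condition $\Re(q)\ge1$ reads $e^{2\rho}\ge1/\cos2\theta$, that is,
\begin{equation}\label{tanh}
\tanh\rho=\frac{e^{2\rho}-1}{e^{2\rho}+1}
\ge\frac{1-\cos2\theta}{1+\cos2\theta}=\tan^2\theta.
\end{equation}

\begin{lem1}
For $n\ge2$ we have $\;\dfrac{|q^n-1|}{|q|^n+1}>\dfrac{|q-1|}{|q|+1}$.
\end{lem1}

\begin{proof}
The square of the left side is $1-\cos^2(n\theta)/\cosh^2(n\rho)$, and the square
of the right side is the same expression with $n=1$. So we must show
\[
\frac{|\cos n\theta|}{\cosh n\rho}<\frac{\cos\theta}{\cosh\rho},
\]
and we may assume $\theta\ge0$. If $(n-1)\theta\le1$, then
$\theta\le n\theta\le1+\theta<\pi-\theta$. Hence $|\cos n\theta|\le\cos\theta$,
while $\cosh n\rho>\cosh\rho$. If $(n-1)\theta>1$, then \eqref{tanh} gives
$(n-1)\rho\ge(n-1)\tan^2\theta\ge\tan\theta$. Since $\cosh^2x\ge1+x^2$,
\[
\frac{\cosh n\rho}{\cosh\rho}>\cosh\bigl((n-1)\rho\bigr)
\ge\sqrt{1+\tan^2\theta}=\frac1{\cos\theta}.\qedhere
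\]
\end{proof}

Put $\zeta=s+1/s$ and $f(w)=\zeta-1/w$, and let $f^n$ denote the $n$-th iterate
of $f$. Consider the half-planes
\[
P=\{w\in\C:\Re(w)>0\},\qquad H=\{w\in\C:\Re(w)\ge\Re(\zeta)\}.
\]
The points $s$ and $1/s$ lie in $P$. Hence $\zeta\in P$ and $H\subset P$.

\begin{lem2}
The set $W=\bigcup_{n\ge0}f^n(H)$ is contained in $P$.
\end{lem2}

\begin{proof}
Let $L$ be the complement of $P$ in the Riemann sphere. Then
$f(L)=H\cup\{\infty\}$, so $L$ and $f(L)$ have exactly one common point,
$\infty$. The M\"obius map
\[
\phi(w)=\frac{w-1/s}{w-s}\qquad\text{satisfies}\qquad\phi(f(w))=q\,\phi(w).
\]
As $s\notin L$, the image $B=\phi(L)$ is a closed disc in $\C$, say with center
$b$ and radius $R>0$. The discs $B$ and $qB$ have exactly one common point, so
they are externally tangent:
\[
|b|\,|q-1|=R\,(|q|+1).
\]
By Lemma 1, $|b|\,|q^n-1|>R\,(|q|^n+1)$ for $n\ge2$. This says that $q^nB$ is
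disjoint from $B$. Hence $f^{n-1}(H)\subset f^n(L)\subset P$ for all $n\ge2$.
\end{proof}

\begin{thm2}
Every zero $\alpha$ of $\Delta_K$ satisfies $\Re(\alpha)>-1$.
\end{thm2}

\begin{proof}
We show that $D_m\neq0$ at the point $t$ fixed above. Put $x_k=(-s)^{-k}D_k$.
Since $t-1=-s\zeta$ and $t=-s^2$, the recurrence \eqref{rec} becomes
\[
x_k=a_k\zeta x_{k-1}-x_{k-2},\qquad x_0=1,\quad x_{-1}=0.
\]
Let $\eps_k$ be the sign of $a_k$. We prove by induction that
$w_k=\eps_kx_k/x_{k-1}$ is defined and lies in $W$. By Lemma 2, this implies
$x_k\ne0$.

First, $w_1=|a_1|\zeta\in H$. Suppose $w_{k-1}\in W$. Then $x_{k-1}\neq0$ and
\[
w_k=|a_k|\zeta-\eps_{k-1}\eps_k/w_{k-1}.
\]
Both $1/w_{k-1}$ and $f(w_{k-1})$ lie in $P$, by Lemma 2 and the inclusion
$f(W)\subset W$. There are three cases.
\smallskip

\noindent
(i) If $\eps_k\ne\eps_{k-1}$, then $w_k=|a_k|\zeta+1/w_{k-1}\in H$.

\noindent
(ii) If $\eps_k=\eps_{k-1}$ and $|a_k|\ge2$, then
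$w_k=(|a_k|-1)\zeta+f(w_{k-1})\in H$.

\noindent
(iii) If $\eps_k=\eps_{k-1}$ and $|a_k|=1$, then $w_k=f(w_{k-1})\in W$.
\smallskip

\noindent
In each case $w_k\in W$, which completes the induction.
\end{proof}

Combining Theorem 2 with \eqref{annulus} for $c=1$, we obtain the following.

\begin{cor1}
Every zero $\alpha$ of the Alexander polynomial of a two-bridge knot satisfies
$-1<\Re(\alpha)<3+2\sqrt2$.
\end{cor1}

\begin{rem2}
Neither constant can be improved. For $r=[2,2,\ldots,2]$, the recurrence
\eqref{rec} gives $\Delta_K(t)=\bigl(t^{m+1}+(-1)^m\bigr)/(t+1)$, which has zeros
tending to $-1$ as $m\to\infty$. For $r=[2,-2,2,\ldots]$ there are zeros tending
to $3+2\sqrt2$ \cite[Remark 2]{LM}.
\end{rem2}

\section{Open questions}

Both proofs use that the bands form a chain. We do not know the answers to the
following questions about more general knots.
\smallskip

\noindent
1) Is there a constant $C$ such that $\Re(\alpha)>-C$ for every zero $\alpha$ of
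the Alexander polynomial of every alternating knot? By \cite{HIS,I2}, $C=1$
fails.
\medskip

\noindent
2) When twisted bands are plumbed along a tree, the ratios of successive minors
form a branched continued fraction. For which trees and twists does an invariant
set such as $W$ still exist for every $t\neq-1$ with $\Re(t)\le-1$?

\end{document}
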